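\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\Stab}{\mathit{Stab}}
\newcommand{\Ext}{\mathit{Ext}}
\newcommand{\ground}{\mathit{ground}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\num}{\mathit{num}}
\newcommand{\edge}{\mathit{edge}}
\newcommand{\out}{\mathit{out}}
\newcommand{\st}{\mathit{state}}
\newcommand{\res}{\upharpoonright}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\lar}{\leftarrow}
\newcommand{\B}{\mathcal{B}}

\title{Short Proofs of the Correspondences between Finite Normal Predicate
Logic Programs and Recursive Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cenzer, Marek and Remmel translated recursive trees into finite normal
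predicate logic programs and back. Under their translations infinite paths
correspond effectively to stable models, bounds on branching correspond to
finite support properties, and decidable trees correspond to decidable
programs. We give short proofs of all parts of their two theorems. A tree is
translated into a Horn program together with a single clause containing
negation. In the other direction, a stable model is coded by the list of the
least proofs of its elements, and two elementary lemmas on trees give the
required equivalences for all four notions of boundedness at once.
\end{abstract}

\section{Introduction}\label{intro}

Under the stable model semantics of Gelfond and Lifschitz \cite{GL}, a finite
logic program with function symbols can describe a very complicated family of
sets. Marek, Nerode and Remmel \cite{MNR92,MNR94} showed that these families
are, up to effective coding, the sets of infinite paths through recursive
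trees. Cenzer, Marek and Remmel \cite{CMR} refined both directions of this
result in order to transfer index set results from trees to programs. Our
purpose is to give simpler proofs of their two main theorems. We begin with the
definitions needed to state them.

A \emph{program} $P$ is a finite set of clauses
\[
c\lar a_1,\ldots,a_n,\neg b_1,\ldots,\neg b_m .
\]
The \emph{head} $c$, the \emph{premises} $a_i$ and the \emph{constraints} $b_j$
are atoms of a fixed recursive first order language with infinitely many
symbols of each kind. A program without constraints is \emph{Horn}. We write
$\ground(P)$ and $H(P)$ for the recursive sets of ground instances of the
clauses and of the atoms of $P$. Ground terms may be formed from the symbols of
$P$ or from the whole language; our proofs work in either case. For
$M\subseteq H(P)$, form $P_M$ from $\ground(P)$ by discarding the clauses with
a constraint in $M$ and erasing the constraints of the others. The set $M$ is a
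\emph{stable model}, written $M\in\Stab(P)$, if it is the least model of $P_M$.

A \emph{proof scheme} for an atom $a$, its \emph{conclusion}, is a finite
sequence of clauses of $\ground(P)$ in which every premise is the head of an
earlier clause and the last head is $a$. Its \emph{support} is the set of all
its constraints, and a set \emph{admits} it if that set is disjoint from the
support. It is \emph{minimal} if no proof scheme for $a$ uses a proper subset
of its clauses. Minimality is decidable, and any proof scheme can be replaced
by a minimal one without enlarging the support. From now on \emph{scheme} means
minimal proof scheme. The proof schemes admitted by $M$ are just the
derivations in $P_M$, so
\begin{equation}\label{stable}
M\in\Stab(P)\iff M=\{a: M\text{ admits a scheme for }a\}.
\end{equation}
We identify atoms and schemes with their G\"odel numbers from \cite{CMR}. We
use only that this numbering is effective and that a scheme is larger than its
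conclusion and the members of its support. In particular $0$ is not a scheme.
To \emph{list} a finite set means to compute its canonical index.

A \emph{minimal support} of $a$ is a set that is minimal under inclusion among
the supports of schemes for $a$. The program $P$ has the \emph{finite support
property}, or is \emph{FS}, if each atom has finitely many minimal supports. It
is \emph{rec.\ FS} if, moreover, an algorithm lists them for each atom.
Allowing finitely many exceptional atoms gives the properties \emph{a.a.\ FS}
and \emph{a.a.\ rec.\ FS}.

\begin{example}\label{ex}
In the program with clauses $a\lar\neg b(0)$ and
$a\lar\neg b(0),\neg b(s(X))$, the schemes for $a$ have infinitely many
different supports. Only $\{b(0)\}$ is minimal, and the program is rec.\ FS.
\end{example}

An instance of the \emph{decision problem} for $P$ is a sequence of schemes
$p_1,\ldots,p_n$ with conclusions $a_1<\cdots<a_n$. It is \emph{positive} if
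there is a stable model $M$ whose first $n$ elements are $a_1,\ldots,a_n$ and
for which each $p_i$ is the least scheme for $a_i$ admitted by $M$. The program
is \emph{decidable} if the set of positive instances is recursive.

Say that $S\subseteq[0,m]$ is \emph{refuted at $m$} if
\begin{enumerate}
\item[(R1)] some $a\in[0,m]\setminus S$ has a scheme with support contained in
$[0,m]\setminus S$, or
\item[(R2)] some $a\in S$ has no scheme admitted by $S$.
\end{enumerate}
The program has an \emph{initial blocking set} if there is an $m$ at which
every $S\subseteq[0,m]$ is refuted.\footnote{In \cite{CMR} the case
$S\not\subseteq H(P)$ is listed separately; here it falls under (R2). The
restriction $a\le m$ in (R1) is tacit there. Without it, every program
containing a ground fact would have a blocking set with $m=0$.} The blocking
set is \emph{explicit} if, in addition, each atom $a\le m$ has finitely many
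minimal supports. We call $P$ \emph{blocked} if it has an explicit initial
blocking set.

A \emph{tree} is a nonempty set $T\subseteq\omega^{<\omega}$ closed under
initial segments. Its \emph{level} $n$ consists of its nodes of length $n$. We
write $[T]$ for the set of its infinite paths and $\Ext(T)$ for the set of
their finite initial segments. A recursive tree is \emph{decidable} if
$\Ext(T)$ is recursive. A function $g$ \emph{bounds $T$ from $k$ on} if
$i\le g(\sigma)$ whenever $\sigma\cat i\in T$ and $|\sigma|\ge k$. The tree is
\emph{nearly bounded} if such $g$ and $k$ exist, and \emph{bounded} if we can
take $k=0$. It is \emph{nearly recursively bounded}, respectively
\emph{recursively bounded}, if $g$ can also be taken recursive. We call these
the four \emph{boundedness properties}.

Finally, $\mathcal X\cong\mathcal Y$ means that there is an effective
one-to-one degree preserving correspondence between $\mathcal X$ and
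$\mathcal Y$, that is, a bijection computed in each direction by an oracle
machine. Recursive objects are given and produced by indices. The two theorems
of \cite{CMR}, with their original numbering, are as follows.

\begin{theorem}\label{tree2prog}
From a recursive tree $T$ one can compute a program $P_T$ with these
properties.
\begin{enumerate}
\item $\Stab(P_T)\cong[T]$.
\item $P_T$ is FS iff $T$ is bounded.
\item $P_T$ is rec.\ FS iff $T$ is recursively bounded.
\item $P_T$ is rec.\ FS and decidable iff $T$ is recursively bounded and
decidable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{prog2tree}
From a program $P$ one can compute a primitive recursive tree $T_P$ with these
properties.
\begin{enumerate}
\item $\Stab(P)\cong[T_P]$.
\item $T_P$ is bounded iff $P$ is FS or blocked.
\item When $\Stab(P)\ne\emptyset$, $T_P$ is bounded iff $P$ is FS.
\item $T_P$ is recursively bounded iff $P$ is rec.\ FS or blocked.
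\item When $\Stab(P)\ne\emptyset$, $T_P$ is recursively bounded iff $P$ is
rec.\ FS.
\item $T_P$ is nearly bounded iff $P$ is a.a.\ FS or blocked.
\item When $\Stab(P)\ne\emptyset$, $T_P$ is nearly bounded iff $P$ is a.a.\ FS.
\item $T_P$ is nearly recursively bounded iff $P$ is a.a.\ rec.\ FS or blocked.
\item When $\Stab(P)\ne\emptyset$, $T_P$ is nearly recursively bounded iff $P$
is a.a.\ rec.\ FS.
\item When $\Stab(P)\ne\emptyset$, $T_P$ is decidable iff $P$ is decidable.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{tree2prog} in \cite{CMR} adds seven clauses to a Horn
program and classifies the resulting schemes case by case. We add one clause,
and its minimal supports can be read off from the edges of a directed graph.
The proof of Theorem \ref{prog2tree} in \cite{CMR} uses one tree, defined by
five interacting conditions, to code the stable models, to exhibit all the
supports, and to detect blocking sets. We do only the first of these by working
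with proof schemes, and obtain the other two from general operations on trees.

Our proof also settles two points at which the argument in \cite{CMR} differs
from the statement. The tree there branches over all supports of schemes,
whereas FS counts only the minimal ones; compare Example \ref{ex}. Also, the
argument there for parts 6 and 8 ends with blocking sets that need not be
explicit. We prove these parts as stated, and deduce the other version in
Section \ref{concl}. These comparisons refer to the arXiv text \cite{CMR};
later versions appeared as \cite{CMR16,CMR20}.

Several ingredients are borrowed. Coding a stable model by least proof schemes
is due to Marek, Nerode and Remmel \cite{MNR92,MNR94}. Our one clause is the
familiar rule for winning positions in a game, and the relation between stable
models and kernels of directed graphs was developed by Dimopoulos and Torres
\cite{DT}. Kernels of recursive graphs were studied by Bezem, Grabmayer and
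Walicki \cite{BGW}. Andrews and San Mauro \cite{AS24,AS25} relate them to paths
through trees in the language of argumentation frameworks. The loops in our
graph play the role of the predicate $\mathit{control}$ of \cite{CMR}, and the
simulation of register machines by Horn clauses is the one attributed there to
Shepherdson. Recording running times to make a set primitive recursive is a
standard device.

Section \ref{trees} contains the two lemmas on trees, Section \ref{proofs}
proves the theorems, and Section \ref{concl} makes some closing remarks. Beyond
basic recursion theory we use only K\"onig's lemma, the universality of
register machines \cite{Minsky}, and the $\Sigma^0_2$-completeness of the set
of indices of finite r.e.\ sets \cite{Soare}.

\section{Two lemmas on recursive trees}\label{trees}

Let $c(\sigma)$ be the usual code of the string $\sigma$, with
$c(\emptyset)=0$. Two recursive trees are \emph{recursively isomorphic} if a
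computable bijection between them preserves the initial segment relation in
both directions. Their sets of paths are then in effective correspondence, and
one is decidable iff the other is. They also have the same boundedness
properties, since a bound on the immediate successors of a node lets us list
these successors and their images.

A function $g$ \emph{bounds} a sequence $(E_n)$ of subsets of $\omega$
\emph{from $k$ on} if $E_n\subseteq[0,g(n)]$ for all $n\ge k$. This defines the
four boundedness properties for sequences. The first lemma builds a sequence
into a tree by means of dead ends.

\begin{lemma}\label{pad}
From a recursive tree $A$ and a uniformly recursive sequence $(E_n)$ one can
compute an infinite recursive tree $U$ such that the following hold for each
boundedness property $\B$.
\begin{enumerate}
\item[(a)] $[U]\cong[A]$, and $U$ is decidable iff $A$ is.
\item[(b)] If $U$ has $\B$, then both $A$ and $(E_n)$ have $\B$.
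\item[(c)] The converse of (b) holds if $A$ is infinite or $\B$ is one of the
two ``nearly'' properties.
\end{enumerate}
\end{lemma}

\begin{proof}
After doubling all entries we may assume that only even numbers occur in the
nodes of $A$. Let $\alpha_n$ be the node of $A$ with the largest code $\le n$,
and let $\rho_n$ be $\alpha_n$ followed by $n+1$ copies of $2n+1$. Form $U$ by
adding to $A$ each $\rho_n$, its initial segments, and the strings
$\rho_n\cat e$ with $e\in E_n$.

The first odd entry of a new node determines $n$, and hence bounds the lengths
of its extensions in $U$. So $U$ is recursive and $[U]=[A]$, which gives (a).
If $g$ bounds $U$ from $k$ on, then $g$ bounds $A$ and $n\mapsto g(\rho_n)$
bounds $(E_n)$ from $k$ on, because $|\rho_n|>n$. This gives (b).

For (c), take bounds for $A$ and $(E_n)$ that hold from $k$ on. At $\rho_n$ use
the bound for $E_n$; this can fail only at the $k$ nodes
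$\rho_0,\ldots,\rho_{k-1}$. Every other new node can be continued only by
repeating its last entry. A node $\sigma\in A$ has gained the continuations
$2n+1$ with $\alpha_n=\sigma$. If $A$ is infinite, we can search for a node of
$A$ with code $d>c(\sigma)$, and all these $n$ are less than $d$. If $A$ is
finite, its nodes are irrelevant to the ``nearly'' properties.
\end{proof}

\begin{lemma}\label{clock}
From a recursive tree $U$ and an r.e.\ set $W$ one can compute a primitive
recursive tree that is finite if $W$ is finite, and is recursively isomorphic
to $U$ if $W$ is infinite.
\end{lemma}

\begin{proof}
Let $t(\sigma)$ be the least $t$, if there is one, such that within $t$ steps
the algorithm for $U$ accepts $\sigma$ and more than $c(\sigma)$ elements are
enumerated into $W$. The relation $t(\sigma)=t$ is primitive recursive,
uniformly in the given indices. Hence so is the tree of all strings of coded
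pairs
\[
(\langle x_0,t_0\rangle,\ldots,\langle x_{n-1},t_{n-1}\rangle)
\quad\text{with } t_i=t((x_0,\ldots,x_i))\text{ for all }i<n.
\]
If $W$ is finite, then $t$ has finite domain and this tree is finite. Otherwise
$t$ has domain $U$, and deleting the $t_i$ is a recursive isomorphism onto $U$.
\end{proof}

\section{Proofs of Theorems \ref{tree2prog} and \ref{prog2tree}}\label{proofs}

\subsection{Proof of Theorem \ref{tree2prog}}

We identify the number $n$ with the term $s^n(0)$.

\begin{lemma}\label{horn}
From a recursive relation $R\subseteq\omega^2$ one can compute a Horn program
$Q$ whose least model $L$ is recursive and interprets a predicate $\edge$
as $R$.
\end{lemma}

\begin{proof}
Convert the algorithm for $R$ into a register machine \cite{Minsky} which,
started in state $0$ with register contents $(m,n,0,\ldots,0)$, always halts,
and reaches state $1$ iff $R(m,n)$. Each transition increments a register,
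finds it zero, or decrements it. So it can be written
$(i,\bar u)\mapsto(j,\bar v)$, where $i,j$ are states and $\bar u,\bar v$ agree
with a tuple $\bar Z$ of distinct variables except in one place $l$, at which
$(u_l,v_l)$ is $(Z_l,s(Z_l))$, $(0,0)$ or $(s(Z_l),Z_l)$. Let $Q$ consist of
\begin{align*}
&\num(0)\lar\ ,\qquad \num(s(X))\lar\num(X),\\
&\st_0(X,Y,X,Y,0,\ldots,0)\lar\num(X),\num(Y),\\
&\st_j(X,Y,\bar v)\lar\st_i(X,Y,\bar u)\qquad\text{for each transition},\\
&\edge(X,Y)\lar\st_1(X,Y,\bar Z).
\end{align*}
By induction, only numerals occur as arguments in $L$, and
$\st_i(m,n,\bar r)\in L$ iff the run on $(m,n)$ passes through state $i$ with
register contents $\bar r$. Every run is finite, so $L$ is recursive.
\end{proof}

Given $T$, form a directed graph whose vertices are the nodes of $T$ and new
vertices $\ell_0,\ell_1,\ldots$. For $\sigma,\tau\in T$ and $n\in\omega$ its
edges are
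\begin{align*}
\sigma&\to\tau &&\text{if $|\tau|\le|\sigma|$ and $\tau\ne\sigma\res|\tau|$},\\
\ell_n&\to\tau &&\text{if $|\tau|=n$},\\
\ell_n&\to\ell_n.
\end{align*}
Code $\sigma$ by $2c(\sigma)$ and $\ell_n$ by $2n+1$, so that the vertex set
$V$ and the edge relation are recursive. Take $Q$ and $L$ from Lemma \ref{horn}
for this relation, and let $P_T$ be $Q$ together with the clause
\[
\out(X)\lar\edge(X,Y),\neg\out(Y).
\]

\paragraph{Part 1.}
The least model of $(P_T)_M$ consists of $L$ and the atoms $\out(v)$ such that
$v\to u$ for some $u$ with $\out(u)\notin M$. So the stable models are the sets
$L\cup\{\out(v):v\in V\setminus K\}$ where $K\subseteq V$ is a \emph{kernel}: a
vertex lies outside $K$ iff it has an edge into $K$.

A kernel contains no $\ell_n$, because of the loop. Thus each $\ell_n$ has an
edge into it, so it contains a node of each length. No edge joins two of its
nodes, so they are pairwise comparable. Hence the kernel is
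$\{f\res n:n\in\omega\}$ for some $f\in[T]$. Conversely, every such set is a
kernel: it contains no edge, while $\ell_n$ and all other nodes of length $n$
have an edge to $f\res n$. The stable models are therefore the sets
\[
M_f=L\cup\{\out(v): v\in V\text{ is not an initial segment of }f\},
\qquad f\in[T].
\]
Clearly $f$ computes $M_f$. From $M_f$ we find $f\res n$ by searching for the
node $\sigma$ of length $n$ with $\out(\sigma)\notin M_f$.

\paragraph{Parts 2 and 3.}
An atom of the recursive set $L$ has the single minimal support $\emptyset$.
For $v\in V$, a proof scheme for $\out(v)$ must derive some $\edge(v,u)$ and
use the constraint $\out(u)$, and it needs no other constraint. So the minimal
supports of $\out(v)$ are the singletons $\{\out(u)\}$ with $v\to u$. No other
atom has a scheme.

Now $\ell_n$ has edges exactly to itself and to level $n$, and a node of length
$n$ has edges only into levels $\le n$. Hence $P_T$ is FS iff all levels of $T$
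are finite, and rec.\ FS iff they can be listed effectively. These conditions
say that $T$ is bounded and recursively bounded, respectively.

\paragraph{Part 4.}
By part 3 we may assume that the levels of $T$ can be listed effectively. An
instance of the decision problem imposes a condition on $M_f$ that involves
only atoms below the largest given scheme. So we can compute a $k$ such that
the condition can be checked from $f\res k$. If $T$ is decidable, we decide the
instance by trying the finitely many members of $\Ext(T)$ of length $k$.

Conversely, let $P_T$ be decidable. A node $\sigma$ is in $\Ext(T)$ iff some
stable model omits $\out(\sigma)$. Every $M_f$ is infinite, so this holds iff
some positive instance has $a_n>\out(\sigma)$ and
$\out(\sigma)\notin\{a_1,\ldots,a_n\}$. Thus $\Ext(T)$ is r.e. So is its
complement, since by K\"onig's lemma $\sigma\notin\Ext(T)$ iff some level
$k\ge|\sigma|$ contains no extension of $\sigma$. \qed

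\subsection{Proof of Theorem \ref{prog2tree}}

Fix a program $P$. All constructions below are uniform in $P$. Call a scheme
$p$ for $a$ \emph{essential} if no scheme $q<p$ for $a$ has
$\supp(q)\subseteq\supp(p)$. Let $E_a$ be the set of essential schemes for $a$,
which is empty if $a\notin H(P)$. The sequence $(E_a)$ is uniformly recursive.
Note that the least scheme for $a$ admitted by a given set is essential.

\begin{lemma}\label{ess}
The set $E_a$ is finite iff $a$ has finitely many minimal supports. The program
$P$ is FS, rec.\ FS, a.a.\ FS or a.a.\ rec.\ FS iff $(E_a)$ is, respectively,
bounded, recursively bounded, nearly bounded or nearly recursively bounded.
\end{lemma}

\begin{proof}
For each minimal support of $a$, the least scheme for $a$ with that support is
essential. So a bound on $E_a$ lets us list the minimal supports: they are the
minimal members of $\{\supp(p):p\in E_a\}$. Conversely, given a finite list of
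all the minimal supports of $a$, search for a scheme for $a$ with each of them.
No scheme larger than all those found belongs to $E_a$.
\end{proof}

A set of atoms \emph{violates} a ground clause if it contains the premises but
contains neither the head nor any constraint. It is a \emph{model} if it
violates no clause of $\ground(P)$. A stable model $M$ is a model, and no
proper subset of $M$ is one \cite{GL}, because a model contained in $M$ is
closed under the clauses of $P_M$.

\begin{lemma}\label{finite}
Given a finite $F\subseteq H(P)$, one can decide whether $F$ is a model. If it
is not, one can compute a number $\nu(F)$ such that every model containing $F$
has an element $\le\nu(F)$ outside $F$.
\end{lemma}

\begin{proof}
Let $D$ be the finite set of terms occurring in $F$, including subterms. Choose
a ground term $t\notin D$, unless $D$ contains all constants and is closed
under the function symbols, in which case there is none. In a ground
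substitution for a clause of $P$, replace every value outside $D$ by $t$. Any
atom that changes lies outside $F$ both before and after. So it suffices to
test the finitely many substitutions whose values are $t$ or lie in $D$. If a
violated clause is found, let $\nu(F)$ be its largest atom. A model containing
$F$ must contain the head or a constraint of that clause.
\end{proof}

\begin{proposition}\label{code}
One can compute a recursive tree $A$ such that
\begin{enumerate}
\item[(a)] $\Stab(P)\cong[A]$,
\item[(b)] $A$ is decidable iff $P$ is, and
\item[(c)] $A$ has every boundedness property that $(E_a)$ has.
\end{enumerate}
\end{proposition}

\begin{proof}
For $M\in\Stab(P)$, write the elements of $M$ in increasing order, replace each
by its least scheme admitted by $M$, and continue with zeros if $M$ is finite.
Call the resulting sequence $f_M$. For a sequence $\sigma$ of schemes and
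zeros, let $C(\sigma)$ be the set of conclusions of its schemes. Put a string
into $A$ if each of its initial segments $\sigma$, itself included, satisfies
the following conditions.
\begin{enumerate}
\item[(A1)] Suppose $\sigma=\tau\cat p$. If $C(\tau)$ is a model, then $p=0$.
Otherwise $p\in E_a$ for some $a\le\nu(C(\tau))$ that exceeds all members of
$C(\tau)$.
\item[(A2)] $C(\sigma)$ admits every scheme in $\sigma$.
\item[(A3)] If $C(\sigma)$ admits a scheme $q<|\sigma|$, then $\sigma$ contains
a scheme $p\le q$ with the same conclusion.
\end{enumerate}

(a) Let $M$ be stable. The set $C(f_M\res n)$ is a model iff it is all of $M$,
so the initial segments of $f_M$ satisfy (A1) by Lemma \ref{finite}. They
clearly satisfy (A2). They satisfy (A3) by (\ref{stable}), since $C(f_M\res n)$
agrees with $M$ below $n$, and the conclusion and support of a scheme $q<n$ lie
below $n$. Thus $f_M\in[A]$.

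Conversely, let $f\in[A]$ and $M=C(f)$. By (A1), $f$ consists of one scheme for
each element of $M$, in order, followed by zeros if $M$ is finite. By (A2), $M$
admits these schemes. By (A3), any scheme admitted by $M$ has the same
conclusion as one of them and is at least as large. So $M$ is stable by
(\ref{stable}), and $f=f_M$.

We recover $M$ from $f_M$ because $a\in M$ iff $a\in C(f_M\res(a+1))$. To
compute the next entry of $f_M$ from $M$, test whether the elements found so
far form a model. If they do, the entry is $0$. If not, search for the next
element of $M$ and its least admitted scheme.

(b) The positive instances of the decision problem are exactly the nonempty
strings in $\Ext(A)$ without zeros. By (A1), a node of $A$ that contains a zero
is in $\Ext(A)$ iff the part before its first zero is. So $\Ext(A)$ is
recursive iff the set of positive instances is.

(c) Let $\tau\in A$. If $C(\tau)$ is a model, only $0$ can follow $\tau$.
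Otherwise $C(\tau)$ has $|\tau|$ elements, so the next entry lies in some $E_a$
with $|\tau|\le a\le\nu(C(\tau))$. A bound for $(E_a)$ from $k$ on therefore
computes a bound for $A$ from $k$ on.
\end{proof}

\begin{lemma}\label{block}
\begin{enumerate}
\item[(a)] Having an initial blocking set and being blocked are $\Sigma^0_2$
properties of $P$.
\item[(b)] A program with an initial blocking set has no stable model.
\item[(c)] An FS program that is not blocked has a stable model.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition (R1) is $\Sigma^0_1$, condition (R2) is $\Pi^0_1$, and ``$E_a$ is
finite'' is $\Sigma^0_2$. Apart from the initial $\exists m$, the remaining
quantifiers are bounded.

(b) If $M$ is stable, then by (\ref{stable}) the set $M\cap[0,m]$ is never
refuted at $m$.

(c) If $S$ is refuted at $m$, then $S$ and $S\cup\{m+1\}$ are refuted at $m+1$.
By hypothesis there is an unrefuted set at every $m$, so K\"onig's lemma gives
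an $M$ such that $M\cap[0,m]$ is never refuted at $m$. Since (R1) always fails,
$M$ contains the conclusion of every scheme it admits. Given $a\in M$, take $m$
above $a$ and all members of its finitely many minimal supports. Since (R2)
fails, one of these supports is disjoint from $M\cap[0,m]$, and hence from $M$.
So $M$ is stable.
\end{proof}

We can now prove the theorem. Apply Lemma \ref{pad} to $A$ and $(E_a)$ to
obtain $U$. By Lemma \ref{block}(a) and the $\Sigma^0_2$-completeness of
finiteness, we can compute an r.e.\ set $W$ that is finite iff $P$ is blocked.
Let $T_P$ be the tree that Lemma \ref{clock} produces from $U$ and $W$.

If $P$ is blocked, it has no stable model. The tree $T_P$ is then finite, so it
has no infinite path and has all four boundedness properties. All ten parts
follow.

If $P$ is not blocked, then $T_P$ is recursively isomorphic to $U$. Parts 1 and
10 follow from Proposition \ref{code} and Lemma \ref{pad}(a). By Lemma
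\ref{ess}, parts 2--9 follow once we know, for each boundedness property $\B$,
that $U$ has $\B$ iff $(E_a)$ does. One direction is Lemma \ref{pad}(b). For
the other, suppose that $(E_a)$ has $\B$. Then so does $A$, by Proposition
\ref{code}(c). If $\B$ is not a ``nearly'' property, then $P$ is FS, so it has
a stable model by Lemma \ref{block}(c), and $A$ is infinite. Thus Lemma
\ref{pad}(c) applies in every case, and $U$ has $\B$. \qed

\section{Conclusions}\label{concl}

Blocking sets enter our construction only in its last step. The intermediate
tree $U$ satisfies a statement that does not mention them. It is nearly
(recursively) bounded iff $P$ is a.a.\ (rec.)\ FS. Since it is infinite, it is
(recursively) bounded iff $P$ is (rec.)\ FS and has a stable model.

The same lemmas give the version of Theorem \ref{prog2tree} in which parts 6
and 8 allow any initial blocking set. Starting from $U$, apply Lemma
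\ref{clock} with a set that is finite iff $P$ has an initial blocking set, then
Lemma \ref{pad} with all $E_n$ empty, and then Lemma \ref{clock} with $W$. If
$P$ has no initial blocking set, these steps change none of the properties in
the theorem. If $P$ is blocked, the resulting tree is finite. In the remaining
case $P$ has no stable model and is not FS, by Lemma \ref{block}. The resulting
tree is then nearly recursively bounded and has no infinite path, and since it
is infinite it is not bounded, as required.

\end{document}
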